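\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Jac}{\operatorname{Jac}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Diophantine valuation rings in function fields]{Diophantine
definitions of valuation rings in function fields over infinite
algebraic extensions of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraic extension of $\Q$, and let $v$ be a place of
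the function field $K$ of a curve over $k$. Suppose that some finite
extension of the residue field of $v$ has nonzero Brauer group. Then
the valuation ring of $v$ is diophantine over $K$. In particular, this
holds for every place when $k$ is an $\ell$-adic Lie extension of a
number field or the field of constructible numbers, and for these
fields one formula with parameters works for all places. The same norm
equation also treats large constant fields of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By the theorem of Davis, Putnam, Robinson and Matiyasevich
(\cite{Mat70}), solvability of polynomial equations over $\Z$ is
undecidable. The classical way to carry this result over to a function
field $K$ is to express by equations that a function has no pole at a
given place. This leads to the following problem: for which constant
fields $k$ are the valuation rings of a function field $K/k$ in one
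variable diophantine?

In characteristic zero the first results are due to Denef
(\cite{Den78}), for rational function fields over formally real
fields. Kim and Roush (\cite{KR95}) treated rational function fields
over subfields of non-dyadic local fields, and Degroote and Demeyer
(\cite{DD12}) added the dyadic case. Moret-Bailly (\cite{MB05}) and
Eisentr\"ager (\cite{Eis07}) passed to general function fields. These
papers aim at undecidability, for which it is enough to detect the
poles of functions from a subfield such as $\Q(t)$. Miller and
Shlapentokh (\cite{MS22}) defined the full valuation ring over certain
algebraic extensions of $\Q$ that embed into $\R$ or into a $p$-adic
field. Becher, Daans and Dittmann (\cite{BDD}) gave uniform definitions
when $k$ is a global field, or a large field with a separable extension
of degree divisible by $4$. (A field is {\em large} if every smooth
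curve with a rational point has infinitely many.) Daans (\cite{Daans})
then treated all large $k$ such that $k(\sqrt{-1})$ is not
algebraically closed, and asked for a theory that covers large fields
and number fields together.

These results leave out many of the standard infinite extensions of
$\Q$. For example, $\Q(\mu_{2^\infty})$ embeds neither into $\R$ nor
into a $p$-adic field. It is not large either: elliptic curves over
$\Q$ have finite rank over it (\cite{Kato}, \cite{Roh84}), whereas they
have infinite rank over large fields (\cite{FP10}). In this paper we
solve the problem whenever $k$ is algebraic over $\Q$ and the residue
field has cohomological dimension greater than one. We will prove the
following theorem.

\begin{thm}\label{main}
Let $K$ be a function field in one variable over a field $k$ of
characteristic zero, and let $v$ be a place of $K/k$ with residue
field $k_v$. Assume that one of the following conditions holds.
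\begin{enumerate}
\item[(a)] The field $k$ is algebraic over $\Q$, and some finite
extension of $k_v$ has nonzero Brauer group.
\item[(b)] The field $k$ is large, and $k_v$ is not algebraically
closed.
\end{enumerate}
Then the valuation ring $\OO_v$ is diophantine over $K$.
\end{thm}

The new cases are in part (a). Part (b) is Daans' theorem when $k$ is
not real closed. We include it because it follows from the same
equation, which gives a common treatment of large fields and number
fields in characteristic zero. The proof does not use patching, and the
only local-global principle it needs is the one for Brauer groups of
number fields.

Condition (a) can be checked on degrees. Let $k$ be algebraic over
$\Q$ and let $p$ be a prime. We write $p^\infty\nmid[k:\Q]$ if the
power of $p$ dividing $[F:\Q]$ is bounded as $F$ runs over the number
fields in $k$. We use the same language for the local degree of a place
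of $k$.

\begin{thm}\label{degrees}
Let $k$ be algebraic over $\Q$, let $K$ be a function field in one
variable over $k$, and let $p$ be a prime.
\begin{enumerate}
\item If $k$ has a non-archimedean place whose local degree is not
divisible by $p^\infty$, then $\OO_v$ is diophantine over $K$ for every
place $v$ of $K/k$.
\item If $p^\infty\nmid[k:\Q]$, then the rings $\OO_v$ are uniformly
diophantine over $K$.
\end{enumerate}
\end{thm}

Part (2) applies to every $\ell$-adic Lie extension of a number field,
such as $\Q(\mu_{\ell^\infty})$ or the field of $\ell$-power torsion
points of an abelian variety. It also applies to the field of
constructible numbers, to the maximal pro-$\ell$ extension of a number
field, and to the compositum of all number fields of bounded degree.

We do not settle every algebraic extension of $\Q$. What remains is the
case of a residue field of cohomological dimension at most one that has
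no large finite extension. For instance, our results cover
$\Q^{\mathrm{ab}}$ only if it has a large finite extension.

{\bf Notation:} All fields have characteristic zero. In a function
field $K/k$ we assume that $k$ is algebraically closed in $K$. A
{\em place of $K/k$} is a valuation $v:K^*\twoheadrightarrow\Z$ that is
trivial on $k$. The letter $T$ denotes an indeterminate, and
$\Nm_{L/F}$ is the norm of a finite field extension.

\subsection{Idea of proof}
We begin by fixing the terminology.

\begin{defn}
A subset of $K^n$ is {\em diophantine over $K$} if it is the projection
of the set of solutions in $K^{n+m}$ of a finite system of polynomial
equations with coefficients in $K$. A family of subsets of $K$ is
{\em uniformly diophantine} if there is a diophantine set
$S\subseteq K\times K^r$ such that each member of the family equals
$\{x:(x,a)\in S\}$ for some $a\in K^r$.
\end{defn}

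Suppose that $k_v=k$ and $v(t)=1$. It is enough to find a diophantine
set that lies between $k[t]$ and $\OO_v$ (Section~\ref{prelim}). We
will take the set of all $x\in K$ for which the equation
\begin{equation}\label{idea}
1-c\,t(t-1)^{p-1}(ux)^p=N(z)
\end{equation}
has a solution $(u,z)$. Here $N$ is an anisotropic norm form of prime
degree $p$ over $k$, the constant $c$ is fixed, and $u$ runs through a
diophantine set of nonzero constants (Section~\ref{constants}).

If $x$ has a pole at $v$, the left-hand side of (\ref{idea}) has order
prime to $p$, so it is not a value of $N$. If $x$ is a polynomial in
$t$, we choose $u$ very small at finitely many places. At these places
all roots of the left-hand side are close to infinity, where
$t(t-1)^{p-1}$ is a $p$-th power. Hence $c$ becomes locally a $p$-th
power in every root field. For a suitable $c$ this forces the root
fields to split the algebra that defines $N$, and then (\ref{idea}) is
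solvable. We carry this out in Sections~\ref{normforms} and
\ref{solving}. Section~\ref{enlarging} provides the form $N$, and the
theorems are proved in Section~\ref{proofs}.

Several ingredients have been used before. Detecting a pole of $x$
through the order of $1+tx^p$ goes back to J.~Robinson (\cite{Rob65}).
Scaling by a small constant is used in \cite{BDD} and \cite{Daans}.
Representing a polynomial by a norm form through local conditions on
its root fields is the method of Pourchet (\cite{Pou71}) for quaternary
quadratic forms. Central simple algebras of odd degree enter
diophantine definitions in \cite{Dit18} and \cite{Daans}, and
boundedness conditions on local degrees were used by Shlapentokh
(\cite{Shl18}) for definability in $k$ itself.

\section{Preliminaries}\label{prelim}
Diophantine sets are closed under finite unions, finite intersections
and projections, and the condition $x\neq0$ is diophantine. We need two
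further facts.

\begin{lem}\label{descent}
Let $K'/K$ be a finite extension. If $S\subseteq K'$ is diophantine
over $K'$, then $S\cap K$ is diophantine over $K$.
\end{lem}
\begin{proof}
Expand the coefficients and the quantified variables of a defining
system in a basis of $K'$ over $K$. Each equation becomes $[K':K]$
equations over $K$.
\end{proof}

\begin{lem}\label{sandwich}
Let $v$ be a place of $K/k$, and let $t\in\OO_v$ be non-constant.
Suppose that $D$ is diophantine over $K$ and that
$k[t]\subseteq D\subseteq\OO_v$. Then $\OO_v$ is diophantine over $K$.
\end{lem}
\begin{proof}
Let $B$ be the integral closure of $k[t]$ in $K$. It is a Dedekind
domain contained in $\OO_v$, and it has a basis
$\omega_1,\dots,\omega_n$ over $k[t]$. The ideal
$\pp=\{b\in B:v(b)>0\}$ is maximal and $\OO_v=B_\pp$. Write
$\pp=(\pi_1,\pi_2)$. The set $D'=D\omega_1+\dots+D\omega_n$ is
diophantine and satisfies $B\subseteq D'\subseteq\OO_v$. We claim that
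\begin{equation}\label{localize}
\OO_v=\{x\in K:\exists\,b_0,b_1,b_2\in D'\quad
x(1+\pi_1b_1+\pi_2b_2)=b_0\}.
\end{equation}
The right-hand side lies in $\OO_v$ because $1+\pi_1b_1+\pi_2b_2$ is a
unit of $\OO_v$. Conversely, let $x=b/s$ with $b,s\in B$ and
$s\notin\pp$. Since $B/\pp$ is a field, there is an $s'\in B$ with
$ss'\in1+\pp$. The equation $x\cdot ss'=bs'$ then has the required
form.
\end{proof}

\section{A diophantine set of small constants}\label{constants}
We obtain constants from an elliptic curve that has no non-constant
points over $K$. This technique is due to Denef (\cite{Den78}) and Kim
and Roush (\cite{KR95}), and for general function fields it is
developed in \cite[Section 5]{Eis07}. We prove the version that we
need.

For an odd integer $m\geq1$ let $E_m$ be the elliptic curve
\[
E_m:\ y^2=x^3+mx+1 .
\]
The double of the point $P=(0,1)$ has $x$-coordinate $m^2/4\notin\Z$.
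So $P$ has infinite order by the Nagell--Lutz theorem
(\cite[VIII.7]{Sil}).

\begin{lem}\label{curve}
Let $K/k$ be a function field in one variable. There is an odd $m\geq1$
with $E_m(K)=E_m(k)$.
\end{lem}
\begin{proof}
Let $C$ be the smooth projective curve with function field $K$. A point
of $E_m(K)$ outside $E_m(k)$ gives a non-constant morphism $C\to E_m$.
Then $E_m$ is isogenous over $\overline k$ to one of the finitely many
simple factors of $\Jac(C)_{\overline k}$. Elliptic curves over $\Q$
that are isogenous over $\overline k$ are isogenous over
$\overline\Q$. So it suffices to show that the $E_m$ lie in infinitely
many isogeny classes over $\overline\Q$.

The primes in the denominator of the $j$-invariant are those at which
the curve does not have potentially good reduction, so they depend only
on the isogeny class (\cite[VII.5, VII.7]{Sil}). We have
\[
j(E_m)=1728\cdot\frac{4m^3}{4m^3+27}.
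\]
A prime $q>3$ that divides $4m^3+27$ does not divide $m$, so it occurs
in the denominator. Infinitely many primes arise in this way, because
the values of the non-constant polynomial $4(2n+1)^3+27$ at
$n=0,1,2,\dots$ have infinitely many prime divisors.
\end{proof}

Given $K/k$, we fix $E=E_m$ as in Lemma~\ref{curve} and put
\[
U:=\{x/y:\ x,y\in K^*,\ y^2=x^3+mx+1\}.
\]
This set is diophantine over $K$ and is contained in $k^*$.

\begin{prop}\label{small}
Let $\Sigma$ be a finite set of places of $\Q$, possibly including the
real place, and let $\delta>0$. There is a $u\in U\cap\Q$ with
$|u|_q<\delta$ for all $q\in\Sigma$.
\end{prop}
\begin{proof}
The group $\prod_{q\in\Sigma}E(\Q_q)$ is compact and metrizable, so the
sequence $(nP)_{n\geq1}$ has a convergent subsequence in it. Taking
differences, we find integers $n_i\geq1$ such that $n_iP$ tends to the
origin $\mathbf O$ in every $E(\Q_q)$. We have $n_iP\neq\mathbf O$,
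since $P$ has infinite order. The functions $x$ and $y$ have poles at
$\mathbf O$, and $x/y$ vanishes there. Hence $u=(x/y)(n_iP)$ works for
large $i$.
\end{proof}

\section{Norm forms over function fields}\label{normforms}
Let $F$ be a field and let $p$ be a prime.

\begin{defn}\label{normdef}
A {\em norm form of degree $p$} over $F$ is a form $N$ of one of the
following two types, written in a basis of the algebra $A$ over $F$.
\begin{enumerate}
\item[(I)] $N$ is the reduced norm of a central simple $F$-algebra $A$
of degree $p$. An extension $L/F$ {\em splits} $N$ if
$A\otimes_FL\cong M_p(L)$.
\item[(II)] $N$ is the norm of the field $A=F[X]/(X^p-c)$, where
$c\in F$ is not a $p$-th power. An extension $L/F$ {\em splits} $N$ if
$c$ is a $p$-th power in $L$.
\end{enumerate}
For an extension $F'/F$ we write $N(F')$ for the set of nonzero values
of $N$ over $F'$.
\end{defn}

Since $N$ is multiplicative, $N(F')$ is a subgroup of $F'^*$. A form of
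type (II) is anisotropic over $F$. A form of type (I) is anisotropic
over every field that does not split it, because a non-split central
simple algebra of prime degree is a division algebra.

\begin{lem}\label{orders}
Let $v$ be a place of $K/k$, and let $N$ be a form of degree $p$ over
$k$ that is anisotropic over $k_v$. Then $p$ divides $v(N(z))$ for
every nonzero vector $z$ with entries in $K$.
\end{lem}
\begin{proof}
Let $\lambda$ be an entry of $z$ of least valuation. The vector
$z/\lambda$ has entries in $\OO_v$ and nonzero reduction, so
$N(z/\lambda)$ is a unit. Hence $v(N(z))=p\,v(\lambda)$.
\end{proof}

\begin{lem}\label{factors}
Let $N$ be a norm form of degree $p$ over $F$. Let $G\in F[T]$ satisfy
$G(b)=1$ for some $b\in F$. Suppose that $F(\theta)$ splits $N$ for
every root $\theta\in\overline F$ of $G$. Then $G\in N(F(T))$.
\end{lem}
\begin{proof}
Let $h_1,\dots,h_r$ be the monic irreducible factors of $G$, listed
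with multiplicity. Let $\theta_i$ be a root of $h_i$ and put
$L_i=F(\theta_i)$. Since $G(b)=1$,
\[
G=\prod_{i=1}^r\frac{h_i(T)}{h_i(b)}
=\prod_{i=1}^r\Nm_{L_i(T)/F(T)}
\left(\frac{T-\theta_i}{b-\theta_i}\right).
\]
In type (I) each factor lies in $N(F(T))$ by Proposition~\ref{nrd} of
the appendix. In type (II) the field $A$ embeds into $L_i$, and the
same conclusion follows from the transitivity of the norm.
\end{proof}

\section{Solving the norm equation}\label{solving}
We call $\tau\in F[T]$ {\em admissible} if it is monic, its degree is
divisible by $p$, and it has a root in $F$. For example,
$T(T-1)^{p-1}$ is admissible. Given an admissible $\tau$ and
$c\in F^*$, we put
\[
G_{u,f}:=1-c\,\tau\cdot(uf)^p\qquad(u\in F^*,\ f\in F[T]).
\]
This polynomial takes the value $1$ at each root of $\tau$.

\begin{lem}\label{local}
Let $F$ be $\R$, $\C$, or a field that is complete for a nontrivial
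non-archimedean absolute value. Let $\tau\in F[T]$ be admissible, let
$c\in F^*$, and let $f\in F[T]$. There is a $\delta>0$ with the
following property. If $u\in F$ satisfies $0<|u|<\delta$ and
$\theta\in\overline F$ is a root of $G_{u,f}$, then $c$ is a $p$-th
power in $F(\theta)$.
\end{lem}
\begin{proof}
Extend the absolute value to $\overline F$ and put
$\eta=\min(1,|p|^2)$. In any finite extension of $F$, an element $1+z$
with $|z|<\eta$ is a nonzero $p$-th power. This is Hensel's lemma in
the non-archimedean case, and it is clear for $\R$ and $\C$.

Let $d=\deg\tau$. Since $\tau$ is monic, there is an $R>0$ such that
\[
|\tau(\theta)/\theta^d-1|<\eta\quad\text{for all }
\theta\in\overline F\text{ with }|\theta|>R .
\]
As $p$ divides $d$, the element $\tau(\theta)$ is a nonzero $p$-th
power in $F(\theta)$ for every such $\theta$.

Choose $M>0$ such that $|c\,\tau(\theta)f(\theta)^p|\leq M$ for all
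$\theta\in\overline F$ with $|\theta|\leq R$, and let
$\delta=M^{-1/p}$. If $0<|u|<\delta$, then $G_{u,f}$ has no root with
$|\theta|\leq R$. So every root $\theta$ satisfies $|\theta|>R$, and
$c^{-1}=\tau(\theta)\,(uf(\theta))^p$ is a $p$-th power in
$F(\theta)$.
\end{proof}

In the next two propositions $K/k$ is a function field in one variable,
and $U$ is the set defined in Section~\ref{constants}.

\begin{prop}\label{algebraic}
Let $k$ be algebraic over $\Q$, and let $N$ be a norm form of degree
$p$ and type {\rm(I)} over $k$. There is a $c\in k^*$ such that for
every admissible $\tau\in k[T]$ and every $f\in k[T]$ we have
$G_{u,f}\in N(k(T))$ for some $u\in U$.
\end{prop}
\begin{proof}
The structure constants of the algebra defining $N$ lie in a number
field $F_1\subseteq k$. So $N$ is the reduced norm of a central simple
$F_1$-algebra $A_1$ of degree $p$. Let $S_1$ be the finite set of
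places of $F_1$ at which $A_1$ is not split. It contains no complex
place, and it contains real places only if $p=2$. By weak approximation
we can choose $c\in F_1^*$ to be a uniformizer at each finite place of
$S_1$ and negative at each real place of $S_1$.

Now let $\tau$ and $f$ be given. Choose a number field $F$ with
$F_1\subseteq F\subseteq k$ that contains their coefficients and a root
of $\tau$. Let $S$ be the finite set of places of $F$ above $S_1$. By
Proposition~\ref{small} there is a $u\in U\cap\Q$ so small that the
conclusion of Lemma~\ref{local} holds over the completion $F_w$ for
every $w\in S$.

Let $L$ be generated over $F$ by a root of $G_{u,f}$. We show that
$A_1$ splits over each completion $L_{w'}$. Let $w$ and $w_1$ be the
places of $F$ and $F_1$ below $w'$. If $w_1\notin S_1$, there is
nothing to prove. If $w_1\in S_1$, then $L_{w'}$ is generated over
$F_w$ by a root of $G_{u,f}$, so $c$ is a $p$-th power in $L_{w'}$.
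For real $w_1$ this forces $L_{w'}=\C$. For finite $w_1$ it forces the
ramification index of $L_{w'}$ over $(F_1)_{w_1}$ to be divisible by
$p$. In both cases the local degree over $F_1$ is divisible by $p$, so
$L_{w'}$ splits $A_1$ by Proposition~\ref{cft}(1).

By Proposition~\ref{cft}(2) the field $L$ splits $A_1$. Now
Lemma~\ref{factors} gives $G_{u,f}\in N(F(T))\subseteq N(k(T))$.
\end{proof}

\begin{prop}\label{large}
Let $k$ be large, let $c\in k$ not be a $p$-th power, and let $N$ be
the norm form of $k[X]/(X^p-c)$. For every admissible $\tau\in k[T]$
and every $f\in k[T]$ we have $G_{u,f}\in N(k(T))$ for some $u\in U$.
\end{prop}
\begin{proof}
Let $F=k((s))$. The element $c$ is not a $p$-th power in $F$, so $N$ is
a norm form of type (II) over $F$. Let $u=s^n$ with $n\geq1$ large. By
Lemmas~\ref{local} and \ref{factors} we have $G_{u,f}\in N(F(T))$.
Clearing denominators gives $z_0,\dots,z_p\in F[T]$ with
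\begin{equation}\label{system1}
z_0\neq0,\qquad z_0^p\,G_{u,f}=N(z_1,\dots,z_p).
\end{equation}
The function $x/y$ is a local parameter at the origin of $E$. So the
formal group (\cite[IV.1]{Sil}) provides $x,y\in F$ with
\begin{equation}\label{system2}
xy\neq0,\qquad y^2=x^3+mx+1,\qquad x=uy .
\end{equation}
Once the degrees of the $z_i$ are bounded, (\ref{system1}) and
(\ref{system2}) form an existential condition over $k$ on $u,x,y$ and
the coefficients of the $z_i$. A large field $k$ is existentially
closed in $k((s))$ (\cite[Section 1]{Pop96}). Hence the condition has a
solution in $k$, and this solution gives the required $u$.
\end{proof}

\section{Enlarging the constant field and choosing the algebra}
\label{enlarging}
We first show that the place may be assumed to be rational.

\begin{lem}\label{rational}
Let $v$ be a place of $K/k$, and let $k'$ be a finite extension of
$k_v$. Then $K'=K\otimes_kk'$ is a function field over $k'$, and it has
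a place $v'$ above $v$ with residue field $k'$. If $\OO_{v'}$ is
diophantine over $K'$, then $\OO_v$ is diophantine over $K$.
\end{lem}
\begin{proof}
The smooth projective curve $C$ of $K$ is geometrically integral, and
$K'$ is the function field of $C_{k'}$. The inclusion $k_v\subseteq k'$
defines a point of $C(k')$, and we let $v'$ be the corresponding place.
Then $\OO_v=\OO_{v'}\cap K$, so Lemma~\ref{descent} applies.
\end{proof}

The next lemma is needed for Theorem~\ref{degrees}.

\begin{lem}\label{algebras}
Let $k$ be algebraic over $\Q$, let $k'/k$ be a finite extension, and
let $p$ be a prime.
\begin{enumerate}
\item If $k$ has a non-archimedean place whose local degree is not
divisible by $p^\infty$, then $\Br(k')\neq0$.
\item If $p^\infty\nmid[k:\Q]$, then there is a central simple
$k$-algebra of degree $p$ that is not split by $k'$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $k'=k(\theta)$. Below $F$ ranges over the number fields in $k$
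that contain the coefficients of the minimal polynomial of $\theta$
over $k$. Then $[F(\theta):F]=[k':k]$, and $k'$ is the directed union
of the fields $F(\theta)$. An algebra that splits over a directed union
of fields splits over one of them.

(1) Extend the given place to a place $w$ of $k'$. The local degree of
$F(\theta)/F$ at $w$ is at most $[k':k]$, so the local degree of $w$
over $\Q$ is not divisible by $p^\infty$. Choose a number field
$M\subseteq k'$ for which the power of $p$ in the local degree at $w$
is maximal. By Proposition~\ref{cft}(2) some class in $\Br(M)$ has
invariant $1/p$ at $w$. Every finite extension of $M$ in $k'$ has local
degree prime to $p$ over $M$ at $w$, so it does not split this class.
Hence the class is nonzero in $\Br(k')$.

(2) Choose $F$ such that the power of $p$ in $[F:\Q]$ is maximal.
Choose two finite places of $F$ that split completely in $F(\theta)$.
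By Proposition~\ref{cft} there is a central simple $F$-algebra $A$ of
degree $p$ with invariants $1/p$ and $-1/p$ at these places and $0$
elsewhere. It is not split by $F(\theta)$. For a number field $F'$ with
$F\subseteq F'\subseteq k$, the degree $[F'(\theta):F(\theta)]=[F':F]$
is prime to $p$, so $F'(\theta)$ does not split $A$ either. Hence
$A\otimes_Fk$ is not split by $k'$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}
Both theorems follow from the next criterion.

\begin{prop}\label{criterion}
Let $v$ be a place of $K/k$ and let $t\in\OO_v$ be non-constant. Let
$N$ be a norm form of degree $p$ over $k$ that is anisotropic over
$k_v$, let $c\in k^*$, and let $\tau\in k[T]$ be admissible with
$v(\tau(t))=1$. Suppose that for every $f\in k[T]$ there is a $u\in U$
with $G_{u,f}\in N(k(T))$. Then the diophantine set
\begin{equation}\label{setD}
D:=\{x\in K:\exists\,u\in U\ \exists\,z\quad
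1-c\,\tau(t)(ux)^p=N(z)\}
\end{equation}
satisfies $k[t]\subseteq D\subseteq\OO_v$, and $\OO_v$ is diophantine
over $K$.
\end{prop}
\begin{proof}
Substituting $t$ for $T$ in the hypothesis gives $k[t]\subseteq D$.
Suppose that $v(x)<0$, and let $u\in U$. Since $c$ and $u$ are nonzero
constants,
\[
v\bigl(c\,\tau(t)(ux)^p\bigr)=1+p\,v(x)\leq1-p<0 .
\]
So $1-c\,\tau(t)(ux)^p$ is nonzero and has valuation $1+p\,v(x)$. By
Lemma~\ref{orders} it is not a value of $N$, and so $x\notin D$. The
last assertion follows from Lemma~\ref{sandwich}.
\end{proof}

\subsection{Proof for a single place}
\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
(a) By Lemma~\ref{rational} we may assume that $k_v=k$ and
$\Br(k)\neq0$. The Brauer group is torsion, so it has an element of
some prime order $p$. As $\Br(k)$ is the direct limit of the Brauer
groups of the number fields in $k$, this element comes from a class of
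order $p$ over such a number field. By Proposition~\ref{cft}(3) it is
represented by an algebra of degree $p$. The reduced norm $N$ of this
algebra is anisotropic over $k$. Choose $c$ as in
Proposition~\ref{algebraic}. Choose $t\in K$ with $v(t)=1$ and put
$\tau=T(T-1)^{p-1}$, so that $v(\tau(t))=1$. Now apply
Proposition~\ref{criterion}.

(b) The field $k_v$ has a nontrivial finite Galois extension. Take the
fixed field of a subgroup of prime order $p$ and adjoin the $p$-th
roots of unity. The second step has degree prime to $p$, so the
resulting field $k'$ still has a cyclic extension of degree $p$. By
Kummer theory some $c\in k'$ is not a $p$-th power. Finite extensions
of large fields are large (\cite[Section 1]{Pop96}). So by
Lemma~\ref{rational} we may assume that $k=k_v=k'$. Let $N$ be the norm
form of $k[X]/(X^p-c)$, and choose $t$ and $\tau$ as in (a). The result
follows from Propositions~\ref{large} and \ref{criterion}.
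\end{proof}

\subsection{Generalization to all places}
\begin{proof}[{\bf Proof of Theorem~\ref{degrees}}]
Under either hypothesis Lemma~\ref{algebras} gives $\Br(k_v)\neq0$ for
every $v$. So each $\OO_v$ is diophantine by Theorem~\ref{main}(a).
This proves (1), and it remains to prove the uniformity in (2).

Fix a non-constant $t\in K$, a basis $\omega_1,\dots,\omega_n$ of the
integral closure of $k[t]$ in $K$, and the set $U$. All but finitely
many places $v$ satisfy $v(t)\geq0$ and are unramified over $k(t)$. Let
$v$ be such a place. There is a monic irreducible $h\in k[T]$ with
$v(h(t))=1$. Choose $b\in k$ with $h(b)\neq0$, and choose $j\geq1$ such
that $p$ divides $j+\deg h$. Then $\tau=h\cdot(T-b)^j$ is admissible
and $v(\tau(t))=1$.

By Lemma~\ref{algebras}(2) there is a norm form $N$ of degree $p$ and
type (I) over $k$ that is anisotropic over $k_v$. Choose $c$ as in
Proposition~\ref{algebraic}. By Proposition~\ref{criterion} and the
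proof of Lemma~\ref{sandwich}, the ring $\OO_v$ is defined by
(\ref{localize}) and (\ref{setD}). These equations depend on $v$ only
through $\pi_1$, $\pi_2$, $c\,\tau(t)$ and the coefficients of $N$,
which is a form of degree $p$ in $p^2$ variables. Regarding these
elements as variables, we obtain a diophantine set
$S_0\subseteq K\times K^r$ that has all these rings $\OO_v$ among its
fibers.

Let $v_1,\dots,v_s$ be the remaining places. The set
\[
(S_0\times\{0\})\ \cup\ \bigcup_{i=1}^s
\bigl(\OO_{v_i}\times K^r\times\{i\}\bigr)
\]
is diophantine, and every $\OO_v$ is one of its fibers.
\end{proof}

\begin{rem}
Here is an explicit case. Let $k$ be $\Q(\mu_{2^\infty})$ or the field
of constructible numbers, and let $K=k(t)$. Let $A$ be the cyclic
algebra over $\Q$ given by the cubic subfield of $\Q(\mu_7)$ and the
element $2$. It is non-split exactly at $2$ and $7$. It stays non-split
over $k$, because the number fields in $k$ have $2$-power degree. We
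can take $E=E_1$ and $c=14$, so that $D$ is defined by
\[
1-14\,t(t-1)^2(ux)^3=\Nrd(z),\qquad u\in U,\quad z\in A\otimes_\Q K .
\]
The functions without a pole at $t=0$ are the quotients $b_0/(1+tb_1)$
with $b_0,b_1\in D$.
\end{rem}

\begin{rem}
A standard example shows that the algebraicity of $k$ cannot be dropped
from Theorem~\ref{main}(a). The field $k=\Q(x_1,x_2,\dots)$ has nonzero
Brauer group. For large $n$, the automorphism of $k(t)$ that sends
$x_n$ to $x_n+1/t$ and fixes the other variables fixes any given finite
set of coefficients. It does not preserve the valuation ring at $t=0$,
so this ring is not diophantine.
\end{rem}

\section{Appendix}
We collect the classical facts about central simple algebras that were
used above.

\begin{prop}\label{nrd}
Let $A$ be a central simple algebra of prime degree $p$ over a field
$F$, and let $L/F$ be a finite extension that splits $A$. Then
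$\Nm_{L/F}(L^*)\subseteq\Nrd(A^*)$.
\end{prop}
\begin{proof}
If $A$ is split, the reduced norm is surjective. Otherwise $A$ is a
division algebra. Then $[L:F]=rp$ for some $r$, and $L$ embeds into
$M_r(A)$ (\cite[Chapter 13]{Pierce}). The reduced norm of $M_r(A)$
restricts to $\Nm_{L/F}$ on $L$. By row reduction, an invertible matrix
over $A$ is a product of elementary matrices and a diagonal matrix.
Elementary matrices have reduced norm $1$, and the diagonal matrix with
entries $a_1,\dots,a_r$ has reduced norm $\Nrd(a_1\cdots a_r)$
(\cite[Chapter 16]{Pierce}).
\end{proof}

\begin{prop}\label{cft}
Let $F$ be a number field.
\begin{enumerate}
\item For each place $w$ there is an injective homomorphism
$\inv_w:\Br(F_w)\to\Q/\Z$. Its image is $\Q/\Z$, $\frac12\Z/\Z$ or $0$
according as $w$ is finite, real or complex. Passing to an extension of
$F_w$ of degree $n$ multiplies the invariant by $n$.
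\item The following sequence is exact:
\[
0\longrightarrow\Br(F)\longrightarrow\bigoplus_w\Br(F_w)
\xrightarrow{\ \sum\inv_w\ }\Q/\Z\longrightarrow0 .
\]
\item A class of order $n$ in $\Br(F)$ is represented by a division
algebra of degree $n$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Chapters 17 and 18]{Pierce}. Parts (2) and (3) are the
theorem of Albert, Brauer, Hasse and Noether.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDD} K.~J. Becher, N.~Daans and P.~Dittmann, {\em Uniform
existential definitions of valuations in function fields in one
variable}, arXiv:2311.06044.

\bibitem{Daans} N.~Daans, {\em Existentially defining valuations in
function fields over large fields}, arXiv:2512.04896.

\bibitem{DD12} C.~Degroote and J.~Demeyer, {\em Hilbert's Tenth Problem
for rational function fields over $p$-adic fields}, J. Algebra
{\bf 361} (2012).

\bibitem{Den78} J.~Denef, {\em The Diophantine problem for polynomial
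rings and fields of rational functions}, Trans. Amer. Math. Soc.
{\bf 242} (1978).

\bibitem{Dit18} P.~Dittmann, {\em Irreducibility of polynomials over
global fields is diophantine}, Compos. Math. {\bf 154} (2018).

\bibitem{Eis07} K.~Eisentr\"ager, {\em Hilbert's Tenth Problem for
function fields of varieties over number fields and $p$-adic fields},
J. Algebra {\bf 310} (2007).

\bibitem{FP10} A.~Fehm and S.~Petersen, {\em On the rank of abelian
varieties over ample fields}, Int. J. Number Theory {\bf 6} (2010).

\bibitem{Kato} K.~Kato, {\em $p$-adic Hodge theory and values of zeta
functions of modular forms}, Ast\'erisque {\bf 295} (2004).

\bibitem{KR95} K.~H. Kim and F.~W. Roush, {\em Diophantine
unsolvability over $p$-adic function fields}, J. Algebra {\bf 176}
(1995).

\bibitem{Mat70} Yu.~V. Matiyasevich, {\em The Diophantineness of
enumerable sets}, Dokl. Akad. Nauk SSSR {\bf 191} (1970).

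\bibitem{MS22} R.~Miller and A.~Shlapentokh, {\em On existential
definitions of c.e.\ subsets of rings of functions of characteristic
$0$}, Ann. Pure Appl. Logic {\bf 173} (2022).

\bibitem{MB05} L.~Moret-Bailly, {\em Elliptic curves and Hilbert's
tenth problem for algebraic function fields over real and $p$-adic
fields}, J. Reine Angew. Math. {\bf 587} (2005).

\bibitem{Pierce} R.~S. Pierce, {\em Associative Algebras}, Graduate
Texts in Mathematics 88, Springer, 1982.

\bibitem{Pop96} F.~Pop, {\em Embedding problems over large fields},
Ann. of Math. (2) {\bf 144} (1996).

\bibitem{Pou71} Y.~Pourchet, {\em Sur la repr\'esentation en somme de
carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de
nombres alg\'ebriques}, Acta Arith. {\bf 19} (1971).

\bibitem{Rob65} J.~Robinson, {\em The decision problem for fields}, in:
The Theory of Models, North-Holland, 1965.

\bibitem{Roh84} D.~E. Rohrlich, {\em On $L$-functions of elliptic
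curves and cyclotomic towers}, Invent. Math. {\bf 75} (1984).

\bibitem{Shl18} A.~Shlapentokh, {\em First-order decidability and
definability of integers in infinite algebraic extensions of the
rational numbers}, Israel J. Math. {\bf 226} (2018).

\bibitem{Sil} J.~H. Silverman, {\em The Arithmetic of Elliptic Curves},
Graduate Texts in Mathematics 106, Springer, 1986.

\end{thebibliography}
\end{document}
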